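\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diag}{diag}

\title{Entropy dissipative feedback and $L^\infty$ stabilization\\
of 1d systems of scalar conservation laws}
\author{Claude}
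\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ scalar conservation laws on an interval, coupled by a boundary feedback $G$. Bastin, Coron and Hayat proved that entropy solutions decay exponentially in $L^\infty$ if $G$ contracts a weighted $\ell^\infty$ norm. We show that the contraction of a single entropy flux, for instance of $\ell^1$ or $\ell^2$ type, already gives global existence and exponential decay in $L^\infty$ for all bounded data, provided that each flux is linear or has a nonlinearity of finite order at the equilibrium. The fluxes need not be globally Lipschitz and the velocities may vanish away from the equilibrium. The local criterion $\rho_\infty(G'(0))<1$ is thereby improved to $\rho_2(G'(0))<1$, which is also necessary if $n\le5$ and the travel times are rationally independent. An example with $C^\infty$ fluxes shows that the finite order assumption cannot be dropped.
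\end{abstract}

\tableofcontents

\section{Introduction}

For one-dimensional quasilinear hyperbolic systems, the amount of boundary dissipation needed for exponential stability depends on the norm. The classical criteria involve the Jacobian matrix $K$ of the boundary map through the numbers
\[
\rho_p(K):=\inf_{\Delta\in\mathcal D^n}|\Delta K\Delta^{-1}|_p\quad(1\le p\le\infty),
\qquad
\rho_0(K):=\max_{\phi\in\R^n}\rho\bigl(\diag(e^{\mathrm i\phi_j})K\bigr).
\]
Here $\mathcal D^n$ is the set of positive diagonal matrices, $|\cdot|_p$ is the $\ell^p$ norm or its operator norm, and $\rho$ is the spectral radius. For linear systems with rationally independent travel times, Silkowski showed that exponential stability is equivalent to $\rho_0(K)<1$, see \cite[Chapter 9]{HVL}. For nonlinear systems, $\rho_\infty(K)<1$ gives local stability in $C^1$ \cite{Li,CB15}, and $\rho_2(K)<1$ gives local stability in $H^2$ \cite{CBA08}. One has $\rho_0\le\rho_2\le\rho_\infty$, with $\rho_0=\rho_2$ if $n\le5$ \cite{CBA08}. Coron and Nguyen \cite{CN15} proved that $\rho_2(K)<1$ is not sufficient in $C^1$.

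For solutions with shocks, entropy Lyapunov functions on networks go back to \cite{BHCA07}, and stability in $BV$ is studied in \cite{CEGGP,Dus}. The work closest to ours is that of Bastin, Coron and Hayat \cite{BCH}, which treats bounded entropy solutions of any size. There, conditions of $\ell^1$ type on the feedback give stability in $L^1$, and a condition of $\ell^\infty$ type gives stability in $L^\infty$. At the linearized level all of them require $\rho_\infty(K)<1$, because $\rho_1(K)$ and $\rho_\infty(K)$ both equal the spectral radius of $(|K_{ij}|)$. We know of no earlier criterion for the $L^\infty$ stability of entropy solutions with nonlinear fluxes that goes beyond this threshold.

We study the same system as \cite{BCH}, namely
\begin{gather}
\partial_tu_i+\partial_xf_i(u_i)=0,\qquad t>0,\ x\in(0,1),\ i\in\{1,\dots,n\},\label{eq:sys}\\
u(t,0)=G(u(t,1)),\label{eq:fb}
\end{gather}
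and we write $f(u)=(f_1(u_1),\dots,f_n(u_n))^\top$. Throughout the paper, $G:\R^n\to\R^n$ is Borel and bounded on bounded sets, $G(0)=0$, and
\begin{equation}\label{eq:mono}
f_i\in C^2(\R)\text{ is strictly increasing},\qquad f_i(0)=0,\qquad \lambda_i:=f_i'(0)>0 .
\end{equation}
The condition $f_i(0)=0$ is a normalization. These assumptions are weaker than those of \cite{BCH}, where $G$ is globally Lipschitz and
\begin{equation}\label{eq:pos}
f_i'\ge a>0\quad\text{on }\R,\qquad i\in\{1,\dots,n\}.
\end{equation}

\medskip
\noindent\textbf{Well-posedness without a Lipschitz flux.}
We call the feedback entropy dissipative if it contracts a sum of entropy fluxes (Definition~\ref{def:diss}). Both $L^1$ criteria of \cite{BCH} are of this kind. We first show that this property rules out blow-up, whatever the growth of $f$ (Theorem~\ref{thm:wp}).

\medskip
\noindent\textbf{Global exponential stability in $L^\infty$.}
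Our main result (Theorem~\ref{thm:global}) is that entropy dissipativity forces every solution to decay exponentially in $L^\infty$, under a nondegeneracy condition at the origin which all analytic fluxes satisfy. Thus the norm contracted by the feedback need not match the norm in which the solution decays. In examples the range of admissible gains is multiplied by $\sqrt n$ (Remark~\ref{rem:had}). Since \eqref{eq:pos} is not needed, this also gives a partial answer to the question on vanishing velocities raised in \cite[Section 7]{BCH}.

\medskip
\noindent\textbf{A sharp local criterion.}
For the same fluxes, $\rho_2(G'(0))<1$ implies local exponential stability in $L^\infty$. If $n\le5$ and the travel times are rationally independent, the converse holds, so that the system is stable exactly when its linearization is (Theorem~\ref{thm:local}). Without nondegeneracy, $\rho_2(G'(0))<1$ is not sufficient, even for $C^\infty$ fluxes and a linear feedback (Theorem~\ref{thm:counter}).

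\medskip
\noindent\textbf{Method.}
For linear difference equations with constant delays, exponential stability in $L^p$ does not depend on $p$ \cite{CMS16,BFLP21}, the reason being that the number of sums of $k$ delays is polynomial in $k$. We borrow this counting idea. In our setting each delay ranges over an interval, and counting only controls \emph{averages} of the entropy flux at the scale of the longest interval. However, the equation with the longest interval is also the most nonlinear one, and it destroys all peaks that are thin at this scale. The estimate expressing this (Lemma~\ref{lem:peak}) is akin to the length estimate of Marconi \cite{Mar18}. The output of that equation is therefore small pointwise. It can then be treated as a perturbation, and the argument is repeated at the next scale.

\medskip
\noindent\textbf{Organization of the paper.}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:open} collects estimates for one equation in open loop. Theorems~\ref{thm:wp}, \ref{thm:local}, \ref{thm:global} and~\ref{thm:counter} are proved, in this order, in Sections~\ref{sec:wp} to~\ref{sec:counter}. Three lemmas are proved in the appendices.

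\section{Main results}\label{sec:main}

We write $|z|$ for $|z|_\infty$, $\|\cdot\|_\infty$ for the norm of $L^\infty((0,1);\R^n)$, and $s_+=\max(s,0)$. As in \cite{BCH}, a \emph{solution} of \eqref{eq:sys} on $[0,T]$ is a function
\[
u\in C([0,T];L^1(0,1))\cap L^\infty((0,T)\times(0,1))
\]
which satisfies the Kru\v zkov inequalities
\begin{equation}\label{eq:kru}
\partial_t|u_i-k|+\partial_x|f_i(u_i)-f_i(k)|\le0\quad\text{in }\mathcal D'((0,T)\times(0,1)),\qquad k\in\R,
\end{equation}
and has strong $L^1(0,T)$ traces $w:=u(\cdot,0)$ and $y:=u(\cdot,1)$, called the input and the output. It solves \eqref{eq:sys}--\eqref{eq:fb} if $w=G(y)$ a.e.

\begin{definition}\label{def:stab}
The system \eqref{eq:sys}--\eqref{eq:fb} is \emph{globally} (resp.\ \emph{locally}) \emph{exponentially stable in $L^\infty$} if there are $C,\gamma>0$ such that every (resp.\ every small enough) $u_0\in L^\infty(0,1)$ is the initial value of a unique solution, defined for all $t\ge0$, and
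\begin{equation}\label{eq:stab}
\|u(t)\|_\infty\le Ce^{-\gamma t}\|u_0\|_\infty,\qquad t\ge0 .
\end{equation}
\end{definition}

\begin{definition}\label{def:diss}
Given convex functions $\eta_1,\dots,\eta_n$ on $\R$, set
\[
q_i(s):=\int_0^s\eta_i'f_i',\qquad Q(z):=\sum_{i=1}^nq_i(z_i).
\]
The feedback is \emph{entropy dissipative} if the $\eta_i$ can be chosen so that, for some $p\in[1,\infty)$ and some $C,a,\mu>0$,
\begin{align}
&C^{-1}|s|^p\le\eta_i(s)\le C|s|^p&&\text{for }|s|\le1,\label{eq:E1}\\
&q_i(s)\ge a\,\eta_i(s)&&\text{for }s\in\R,\label{eq:E2}\\
&Q(G(z))\le e^{-\mu}Q(z)&&\text{for }z\in\R^n.\label{eq:E3}
\end{align}
\end{definition}

Condition \eqref{eq:E2} is automatic under \eqref{eq:pos}. The main example is the following. Suppose that, for some $a_0>0$, $p\in[1,\infty)$, $\Delta\in\mathcal D^n$ and $\mu>0$,
\begin{equation}\label{eq:lp}
|f_i(s)|\ge a_0|s|\quad(s\in\R),\qquad
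|\Delta f(G(z))|_p^p\le e^{-\mu}|\Delta f(z)|_p^p\quad(z\in\R^n).
\end{equation}
The functions $\eta_i(s)=p\Delta_i^p\bigl|\int_0^s|f_i|^{p-1}\bigr|$ are convex, $q_i=|\Delta_if_i|^p$, and \eqref{eq:E1}--\eqref{eq:E3} hold with $a=a_0/p$.

\begin{theorem}[Global well-posedness and decay of the entropy]\label{thm:wp}
Assume that the feedback is entropy dissipative. For every $u_0\in L^\infty(0,1)$ and every $T>0$, the system \eqref{eq:sys}--\eqref{eq:fb} has a unique solution on $[0,T]$ with $u(0)=u_0$, and
\begin{equation}\label{eq:Edecay}
\E(t):=\sum_{i=1}^n\int_0^1\eta_i(u_i(t,x))\,dx\le e^{\mu}e^{-a\mu t}\E(0).
\end{equation}
\end{theorem}

\begin{remark}
With \eqref{eq:lp} and $p=1$, this is the $L^1$ stability theorem \cite[Theorem 2.4]{BCH} without the Lipschitz assumptions on $f$ and $G$, and with \eqref{eq:pos} relaxed to $|f_i(s)|\ge a|s|$. The hypotheses of \cite[Theorem 2.6]{BCH} also imply entropy dissipativity, with $q_i(s)=\Delta_i|s|$.
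\end{remark}

\begin{definition}\label{def:nd}
The flux $f$ is \emph{nondegenerate} if, for each $i$ and each choice of the sign $\pm$, either $f_i(\pm s)=\pm\lambda_is$ for all $s\ge0$, or there are $d\ne0$ and $\alpha>0$ such that
\begin{equation}\label{eq:nd}
f_i'(\pm s)=\lambda_i+d\,s^\alpha+o(s^\alpha)\qquad\text{as }s\to0^+ .
\end{equation}
\end{definition}

This holds as soon as each $f_i$ is real analytic or satisfies $f_i''(0)\neq0$. No convexity is involved, and linear equations may be mixed with nonlinear ones of different orders. Our main result is the following.

\begin{theorem}[Global exponential stability in the $L^\infty$-norm]\label{thm:global}
Assume that $f$ is nondegenerate and that the feedback is entropy dissipative. Then there are $\gamma>0$ and, for each $R>0$, a constant $C(R)$ such that
\begin{equation}\label{eq:global}
\|u(t)\|_\infty\le C(R)\,e^{-\gamma t}\|u_0\|_\infty\qquad\text{for all }t\ge0,\quad\text{if }\|u_0\|_\infty\le R .
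\end{equation}
Moreover, the system is globally exponentially stable in $L^\infty$, with constants independent of $R$, in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $f_i$ is affine near $+\infty$ and near $-\infty$, and \eqref{eq:E1} holds for all $s\in\R$;
\item \eqref{eq:pos} holds, and there are $\Delta\in\mathcal D^n$ and $\theta'\in(0,1)$ such that $|\Delta G(z)|\le\theta'|\Delta z|$ for all large enough $|z|$ (for instance, $G$ is bounded).
\end{enumerate}
\end{theorem}

The next result concerns small data. By the linearized system we mean \eqref{eq:sys}--\eqref{eq:fb} with the fluxes $\lambda_is$ and the feedback $G'(0)$.

\begin{theorem}[Local exponential stability in the $L^\infty$-norm]\label{thm:local}
Assume that $f$ is nondegenerate and that $G$ is differentiable at $0$. Consider the statements:
\begin{enumerate}[label=\textup{(\alph*)}]
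\item $\rho_2(G'(0))<1$;
\item the system \eqref{eq:sys}--\eqref{eq:fb} is locally exponentially stable in $L^\infty$;
\item the linearized system is exponentially stable in $L^\infty$.
\end{enumerate}
Then \textup{(a)$\Rightarrow$(b)$\Rightarrow$(c)}. If $n\le5$ and $1/\lambda_1,\dots,1/\lambda_n$ are rationally independent, the three statements are equivalent.
\end{theorem}

\begin{remark}
Small solutions only see $f$ near $0$, so the flux may be modified elsewhere in order to meet \eqref{eq:mono}. The counterexample to $C^1$ stability in \cite[Section 2]{CN15} has $n=2$, $f_1$ linear, $f_2'(s)=1/(r_2+s)$ near $0$, and $\rho_2(G'(0))<1$. By Theorem~\ref{thm:local}, this same system is locally exponentially stable in $L^\infty$.
\end{remark}

When the feedback acts linearly on the fluxes, the global criterion is sharp as well.

\begin{corollary}[Linear coupling of the fluxes]\label{cor:lin}
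Let $f$ be nondegenerate, with $|f_i(s)|\ge a_0|s|$ on $\R$ for some $a_0>0$, and consider the boundary condition $f(u(t,0))=Kf(u(t,1))$. If $\rho_2(K)<1$, then \eqref{eq:global} holds. If in addition the $f_i$ are affine near $\pm\infty$, the system is globally exponentially stable in $L^\infty$. Conversely, if $n\le5$ and the $1/\lambda_i$ are rationally independent, \eqref{eq:global} implies $\rho_2(K)<1$.
\end{corollary}

\begin{proof}
If $\rho_2(K)<1$, then \eqref{eq:lp} holds with $p=2$. If the $f_i$ are affine near $\pm\infty$, the corresponding $\eta_i$ are comparable to $s^2$ on $\R$. Hence Theorem~\ref{thm:global} applies. The converse follows from Theorem~\ref{thm:local}, since $G'(0)=\diag(\lambda_i)^{-1}K\diag(\lambda_i)$.
\end{proof}

\begin{remark}\label{rem:had}
Let $K=\kappa H$, where $H$ is an $n\times n$ Hadamard matrix. Each criterion of \cite{BCH} requires $|\kappa|<1/n$, whereas $\rho_2(K)<1$ means $|\kappa|<1/\sqrt n$. Corollary~\ref{cor:lin} applies, for instance, to $f_i(s)=s+s^3$, which is not globally Lipschitz, and to $f_i(s)=s+\sin s$, whose derivative vanishes at infinitely many points.
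\end{remark}

Under the $\ell^\infty$ contraction of \cite[Theorem 2.7]{BCH}, no nondegeneracy is needed and the constant is always uniform. Our last result shows that both features are really lost under the weaker dissipativity assumed here.

\begin{theorem}[Counterexamples]\label{thm:counter}
There is a matrix $K\in\R^{4\times4}$ with $\rho_2(K)<1$ such that each of the following situations occurs for $G(z)=Kz$ and some globally Lipschitz $C^\infty$ flux satisfying \eqref{eq:pos}, the feedback being entropy dissipative with quadratic $\eta_i$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the system is not locally exponentially stable in $L^\infty$;
\item $f$ is nondegenerate, but the system is not globally exponentially stable in $L^\infty$.
\end{enumerate}
\end{theorem}

\section{Entropy solutions and open-loop estimates}\label{sec:open}

In this section $n=1$, $f$ satisfies \eqref{eq:mono}, and the input $w$ is prescribed. We call \emph{pair} a couple of nonnegative functions of $(t,x)$ of one of the two forms
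\[
(\mathsf e,\mathsf q)=(\eta(u),q(u))\qquad\text{or}\qquad
(\mathsf e,\mathsf q)=\bigl((u-\tilde u)_+,(f(u)-f(\tilde u))_+\bigr),
\]
where $u$ and $\tilde u$ are solutions, $\eta$ is convex and $q'=\eta'f'$. We rely on the following known facts.

\begin{proposition}[Open-loop problem]\label{prop:open}
Let $u_0\in L^\infty(0,1)$ and $w\in L^\infty(0,T)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a unique solution with data $(u_0,w)$. The solution and its output are nondecreasing functions of the data. In particular, a constant upper or lower bound on the data also holds for $u$ and $y$ (maximum principle).
\item For every pair, all $0\le t_1<t_2\le T$ and every Lipschitz $\varphi\ge0$ on $[t_1,t_2]\times[0,1]$,
\begin{equation}\label{eq:test}
\Bigl[\int_0^1\mathsf e\,\varphi\,dx\Bigr]_{t=t_1}^{t=t_2}
+\Bigl[\int_{t_1}^{t_2}\mathsf q\,\varphi\,dt\Bigr]_{x=0}^{x=1}
\le\int_{t_1}^{t_2}\!\!\int_0^1(\mathsf e\,\varphi_t+\mathsf q\,\varphi_x)\,dx\,dt .
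\end{equation}
\item Let $h=1/N$, and fix $\nu>0$ small enough, depending on $f$ and on the bounds of the data. For $1\le j\le N$, let $U_j^0$ be the mean of $u_0$ on $((j-1)h,jh)$. Let $U_0^l$ be the mean of $w$ (extended by $0$) on $(l\nu h,(l+1)\nu h)$, and set
\begin{equation}\label{eq:upwind}
U_j^{l+1}=U_j^l-\nu\bigl(f(U_j^l)-f(U_{j-1}^l)\bigr),\qquad 1\le j\le N .
\end{equation}
As $N\to\infty$, the function equal to $U_j^l$ on the cell $(l\nu h,(l+1)\nu h)\times((j-1)h,jh)$ converges to $u$ in $L^1((0,T)\times(0,1))$.
\end{enumerate}
\end{proposition}

Under \eqref{eq:pos}, parts (i) and (ii) are discussed in \cite[Section 4 and Appendix B]{BCH}. Strict monotonicity is enough, for the following reasons. Inequality \eqref{eq:test} follows from the interior inequality $\mathsf e_t+\mathsf q_x\le0$ of \cite{Kru70} by a cut-off, using the strong traces. It gives uniqueness and comparison. On the rectangle $(0,t)\times(0,x)$ it also bounds
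\[
\|u(t)-\tilde u(t)\|_{L^1(0,x)}+\|f(u(\cdot,x))-f(\tilde u(\cdot,x))\|_{L^1(0,t)}
\]
by $\|u_0-\tilde u_0\|_{L^1}+\|f(w)-f(\tilde w)\|_{L^1}$. For smooth data a $BV$ solution is provided by \cite{BLN}, whose boundary condition, for a strictly increasing flux, means $u(\cdot,0)=w$ at $x=0$ and is void at $x=1$. Since $f^{-1}$ is continuous, the above bound extends existence to bounded data, with strong traces. Part (iii) is the convergence theorem for monotone finite volume schemes with $L^\infty$ initial and boundary data \cite{Vov02}, applied to the upwind flux.

The next lemma gathers three forms of the finite speed of propagation. Part (i) is \cite[Lemma 4.3]{BCH}, and finite time statements like (ii) can be found in \cite{DP19}. A proof is given in Appendix~\ref{app:prop}. For two sets of reals we write $E-\Lambda=\{t-\tau:t\in E,\ \tau\in\Lambda\}$.

\begin{lemma}[Propagation]\label{lem:prop}
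Let $\tau>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If two solutions have the same initial value and $\tau f'\le1$ on an interval containing their values, their outputs coincide on $(0,\min(\tau,T))$.
\item If $w\le\beta$ on $(t_1,t_1+\tau)\subset(0,T)$ and $(u-\beta)_+\le\tau(f(u)-f(\beta))_+$ for these times, then $u(t_1+\tau)\le\beta$.
\item If a pair satisfies $\tau^-\mathsf q\le\mathsf e\le\tau^+\mathsf q$, where $\Lambda=[\tau^-,\tau^+]\subset[0,\infty)$, then for every open set $E\subset(\tau^+,T)$,
\[
\int_E\mathsf q(t,1)\,dt\le\int_{E-\Lambda}\mathsf q(t,0)\,dt .
\]
\end{enumerate}
\end{lemma}

The following lemma, proved in Appendix~\ref{app:peak}, is our main nonlinear tool. It says that a peak of small mass can reach $x=1$ only if all its levels travel at nearly the same speed.

\begin{lemma}[Survival of a peak]\label{lem:peak}
Let $m:=\int_0^1(u_0)_+\,dx+\int_0^Tf(w)_+\,dt$. Let $J\subset(0,T)$ be an open interval and assume that $\esssup_Jy>\beta>0$. Then there are $t_1\in\overline J$, $t_0\in[0,t_1]$ and $x_0\in[0,1]$ such that
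\begin{equation}\label{eq:peak}
\bigl|(t_1-t_0)f(\xi)-(1-x_0)\xi\bigr|\le m\qquad\text{for all }\xi\in[0,\beta],
\end{equation}
and at least one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $t_0=0$ and $\esssup u_0>\beta$;
\item $x_0=0$ and $\esssup_{(0,\min(t,T))}w>\beta$ for every $t>t_0$.
\end{enumerate}
\end{lemma}

We measure the nonlinearity of $f$ on $[0,\beta]$ by the nondecreasing function
\begin{equation}\label{eq:D}
D(\beta):=\inf_{\tau\ge0}\ \max_{0\le\xi\le\beta}|\tau f(\xi)-\xi| .
\end{equation}
In case (B), \eqref{eq:peak} gives $D(\beta)\le m$. This can be localized in time.

\begin{corollary}\label{cor:peak}
Assume that $u_0\le M$, $w\le M$, and that $1/f'$ maps $[0,M]$ into $\Lambda=[\tau^-,\tau^+]\subset[0,\infty)$. Let $J\subset(\tau^+,T)$ be an open interval. If $\int_{J-\Lambda}f(w)_+\,dt<D(\beta)$, then $y\le\beta$ a.e.\ on $J$.
\end{corollary}

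\begin{proof}
Let $\tilde u$ and $\hat u$ be the solutions with data $((u_0)_+,w_+)$ and $(0,w_+\one_{J-\Lambda})$. By comparison, $y\le\tilde y$. Both $\tilde u$ and $\hat u$ take values in $[0,M]$, so Lemma~\ref{lem:prop}(iii) applies to the pair built on $\tilde u-\hat u$ and gives $\tilde y\le\hat y$ on $J$. Finally $\hat y\le\beta$ by Lemma~\ref{lem:peak}: case (A) is excluded because $\hat u(0)=0$, and case (B) by the assumption.
\end{proof}

\section{Well-posedness without a Lipschitz flux}\label{sec:wp}

We return to the system. In order to treat both signs at once we set, for $1\le i\le n$,
\[
u_{n+i}=-u_i,\quad f_{n+i}(s)=-f_i(-s),\quad \eta_{n+i}(s)=\eta_i(-s),\quad q_{n+i}(s)=q_i(-s).
\]
An index $c\in\{1,\dots,2n\}$ is called a \emph{channel}. The results of Section~\ref{sec:open} apply to each $u_c$, with flux $f_c$, input $w_c$ and output $y_c$. We denote by $D_c$ the function \eqref{eq:D} of $f_c$.

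\medskip
\noindent\textbf{Step 1: local solutions.}
We use the method of steps of \cite[Section 4]{BCH}; no dissipativity is needed here. Let $\Gamma(R):=\max\{R,\sup_{|z|\le R}|G(z)|\}$. We claim that
\begin{equation}\label{eq:step}
\begin{gathered}
\text{if $\|u_0\|_\infty\le R$ and $\tau f_i'\le1$ on $[-\Gamma(R),\Gamma(R)]$ for all $i$,}\\
\text{there is a solution of \eqref{eq:sys}--\eqref{eq:fb} on $[0,\tau]$ with $|u|\le\Gamma(R)$.}
\end{gathered}
\end{equation}
Indeed, the open-loop output $y^0$ for the data $(u_0,0)$ satisfies $|y^0|\le R$. The open-loop solution with data $(u_0,G(y^0))$ is bounded by $\Gamma(R)$, and by Lemma~\ref{lem:prop}(i) its output on $(0,\tau)$ is again $y^0$.

By the same lemma, two closed-loop solutions that agree at some time have the same output for a further time which depends only on their bounds. They then have the same input, and so coincide there. This proves uniqueness. Hence there is a unique maximal solution, and it is global unless it becomes unbounded in finite time.

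\medskip
\noindent\textbf{Step 2: entropy estimates.}
Let the feedback be entropy dissipative. As in \cite[Section 5]{BCH}, we use an exponential weight. Apply \eqref{eq:test} to $(\eta_i(u_i),q_i(u_i))$ with $\varphi=e^{a\mu t-\mu x}$ and sum over $i\le n$. The right-hand side is nonpositive by \eqref{eq:E2}, and the second bracket is nonnegative by \eqref{eq:E3}. This gives \eqref{eq:Edecay} as long as the solution exists. The choice $\varphi=1$ gives
\[
\int_t^{t+T}Q(w)\le\int_t^{t+T}Q(y)\le\frac{\E(t)}{1-e^{-\mu}} .
\]
By convexity and \eqref{eq:E1}, $|\eta_i'|$ has a positive lower bound outside any neighborhood of $0$. Thus, for each $\eps>0$, there is $C_\eps$ such that $|s|\le\eps+C_\eps\eta_i(s)$ and $|f_i(s)|\le\eps+C_\eps q_i(s)$ on $\R$. Consequently, for every channel,
\begin{equation}\label{eq:mass}
\int_0^1(u_c(t,x))_+\,dx+\int_t^{t+T}f_c(w_c)_+\le\eps(1+T)+C_\eps'\,e^{-a\mu t}\E(0).
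\end{equation}

\medskip
\noindent\textbf{Step 3: no blow-up.}
Fix $R,T>0$ and consider a solution on $[0,T']$, $T'\le T$, with $\|u_0\|_\infty\le R$. By \eqref{eq:mass}, the mass $m$ of Lemma~\ref{lem:peak} is at most some $\bar m=\bar m(R,T)$ for every channel. Set
\[
\xi_0:=1+\max(R,\bar m),\qquad \tau_0:=\frac1{2\max_cf_c(\xi_0)},\qquad S(t):=\|y\|_{L^\infty(0,t)},
\]
with $S(t)=0$ for $t\le0$. Suppose that $S(t)>\beta\ge\xi_0$, and apply Lemma~\ref{lem:peak} with $J=(0,t)$ to a channel whose output exceeds $\beta$. Since $\beta>R$, we are in case (B). Taking $\xi=\xi_0$ in \eqref{eq:peak} gives $(t_1-t_0)f_c(\xi_0)\ge1$, so that $t_0\le t-2\tau_0$. Therefore $\beta<\|w\|_{L^\infty(0,t-\tau_0)}$. We have shown that
\[
S(t)\le\max\{\xi_0,\Gamma(S(t-\tau_0))\},\qquad t\le T'.
\]
Iterating at most $\lceil T/\tau_0\rceil$ times and using the maximum principle, we find a constant $B(R,T)$, independent of $T'$, such that
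\begin{equation}\label{eq:apriori}
|u|\le B(R,T)\qquad\text{on }(0,T')\times(0,1).
\end{equation}
By Step 1 the solution is global, and Theorem~\ref{thm:wp} is proved.\qed

\section{Local exponential stability in the \texorpdfstring{$L^\infty$}{L-infinity}-norm}\label{sec:local}

In this section $f$ is nondegenerate and dissipativity is only used near the origin. We assume that there are convex functions $\eta_i\ge0$ with $\eta_i(0)=0$, and constants $r>0$, $\theta\in(0,1)$ and $p,\bar\tau,b,L\ge1$, such that for $|s|\le r$ and $|z|\le r$,
\begin{equation}\label{eq:loc}
\begin{gathered}
1/\bar\tau\le f_i'(s)\le\bar\tau,\qquad |s|^p/b\le q_i(s)\le b|s|^p,\\
Q(G(z))\le\theta Q(z),\qquad |G(z)|\le L|z| .
\end{gathered}
\end{equation}
This holds if the feedback is entropy dissipative. In that case the last inequality follows from the two preceding ones after reducing $r$, because each $q_c$ is increasing on $[0,\infty)$. It also holds if $\rho_2(G'(0))<1$: choose $\Delta$ with $|\Delta G'(0)\Delta^{-1}|_2<1$ and $\eta_i(s)=\Delta_i^2s^2/\lambda_i$, so that $Q(z)=(1+o(1))|\Delta z|_2^2$ as $z\to0$.

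For a closed-loop solution we split the boundary entropy fluxes among the channels:
\[
Y_c:=q_c((y_c)_+),\quad W_c:=q_c((w_c)_+),\qquad \sum_{c}Y_c=Q(y),\quad\sum_{c}W_c=Q(w).
\]
We also set
\[
\omega_k:=(k+1)^{2n+1}\theta^k,\qquad A:=2n\sum_{k\ge0}\omega_k<\infty .
\]

\begin{lemma}[Decay of averages]\label{lem:avg}
Let $\ell,\sigma\ge0$, and let $\Lambda_c\subset[0,\bar\tau]$ be compact intervals of length at most $\ell$. Assume that $Q(w)\le\theta Q(y)$ and $Q(y)\le H$ on a bounded interval $(t_*,t^*)$, and that
\begin{equation}\label{eq:hyp}
\int_EY_c\le\int_{E-\Lambda_c}W_c+\sigma|E|
\end{equation}
for every channel $c$ and every open set $E\subset(t_*+\bar\tau,t^*)$. Then, for every integer $k\ge1$ and every open interval $J\subset(t_*+k\bar\tau,t^*)$ with $|J|\ge\ell$,
\begin{equation}\label{eq:avg}
\frac1{|J|}\int_JQ(y)\le\omega_kH+A\sigma .
\end{equation}
If $\ell=0$ and $T_*:=k\bar\tau$, where $k$ is such that $\omega_k\le1/2$, then for every integer $j\ge1$,
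\begin{equation}\label{eq:avg0}
Q(y)\le2^{1-j}\|Q(y)\|_{L^\infty(t_*,t_*+T_*)}+2A\sigma\qquad\text{a.e.\ on }(t_*+jT_*,t^*).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_0=J$ and $E_{j+1}=\bigcup_c(E_j-\Lambda_c)$. Since addition is commutative, $E_j$ is the union of the intervals $J-\sum_cj_c\Lambda_c$ over the nonnegative integers $j_1,\dots,j_{2n}$ with sum $j$. There are at most $(j+1)^{2n}$ of them, each of length at most $|J|+j\ell$. Hence $|E_j|\le(j+1)^{2n+1}|J|$. For $j<k$ we have $E_j\subset(t_*+\bar\tau,t^*)$, and summing \eqref{eq:hyp} over $c$ gives
\[
\int_{E_j}Q(y)\le\int_{E_{j+1}}Q(w)+2n\sigma|E_j|\le\theta\int_{E_{j+1}}Q(y)+2n\sigma|E_j| .
\]
Iterating, we obtain \eqref{eq:avg}.

If $\ell=0$, then $J$ may be arbitrarily short, so \eqref{eq:avg} is a pointwise bound. Let $S_j$ be the essential supremum of $Q(y)$ on $(t_*+jT_*,t^*)$. Applying this bound on that interval gives $S_{j+1}\le S_j/2+A\sigma$, hence $S_j-2A\sigma\le2^{-j}(S_0-2A\sigma)$. With $H_0:=\|Q(y)\|_{L^\infty(t_*,t_*+T_*)}$ we also have $S_0\le H_0+S_1\le H_0+S_0/2+A\sigma$, that is, $S_0-2A\sigma\le2H_0$. This proves \eqref{eq:avg0}.
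\end{proof}

For $0<M\le r$, let $\Lambda_c(M):=\{1/f_c'(s):0\le s\le M\}$ be the interval of travel times of the channel $c$, and let $\ell_c(M)$ be its length. Nondegeneracy is used through the next lemma.

\begin{lemma}\label{lem:nd}
If $r$ is small enough, then for each $\eps\in(0,1]$ there is $\kappa(\eps)>0$ such that
\begin{equation}\label{eq:kappa}
D_c(\eps M)\ge\kappa(\eps)\,M\,\ell_c(M)\qquad\text{for all $c$ and all }M\in(0,r].
\end{equation}
Moreover, if $f_c$ is not linear on $[0,\infty)$, then $D_c(\beta)>0$ for every $\beta>0$.
\end{lemma}

\begin{proof}
If $f_c$ is linear on $[0,\infty)$, then $\ell_c(M)=0$. Otherwise \eqref{eq:nd} gives $\ell_c(M)\le CM^\alpha$. Eliminating $\tau$ between the values of $\tau f_c(\xi)-\xi$ at $\xi=\beta$ and $\xi=\beta/2$, we get
\[
D_c(\beta)\ge\frac{\beta\,|f_c(\beta)-2f_c(\beta/2)|}{4f_c(\beta)}
\sim\frac{|d|\,(1-2^{-\alpha})}{4f_c'(0)(1+\alpha)}\,\beta^{1+\alpha}\qquad\text{as }\beta\to0^+ .
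\]
Both claims follow, the second one because $D_c$ is nondecreasing.
\end{proof}

We fix such an $r$. The next proposition is the heart of the paper. Its point is that $T_0$ does not depend on the amplitude $M$.

\begin{proposition}\label{prop:contract}
For every $\eps\in(0,1)$ there is $T_0>0$ such that every solution of \eqref{eq:sys}--\eqref{eq:fb} on $[0,T_0]$ with $|u|\le M\le r$ satisfies $\|u(T_0)\|_\infty\le L\eps M$.
\end{proposition}

\begin{proof}
Let $C_1:=(b^2(1+A))^{1/p}\ge1$. Starting from $\eps_{2n}:=\eps$, choose successively $\eps_{2n-1},\dots,\eps_0>0$ such that
\begin{equation}\label{eq:eps}
C_1\eps_{j-1}\le\eps_j,\qquad 2\bar\tau C_1\eps_{j-1}<\kappa(\eps_j).
\end{equation}
Then choose $k\ge1$ with $n\omega_k\le\eps_0^p$, and set $t_j:=j(k+1)\bar\tau$ and $T_0:=t_{2n}+\bar\tau$.

Let $u$ be as in the statement, with $M>0$. Write $\ell_c=\ell_c(M)$ and renumber the channels so that $\ell_1\ge\dots\ge\ell_{2n}$. This order may depend on $M$, but the constants above do not. We prove by induction on $j\in\{0,\dots,2n\}$ that
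\begin{equation}\label{eq:ind}
y_c\le\eps_jM\quad\text{a.e.\ on }(t_j,T_0),\qquad\text{for all }c\le j .
\end{equation}
For $j=0$ there is nothing to prove. Assume \eqref{eq:ind} at rank $j-1$. As $\eps_{j-1}\le\eps_j$, only the channel $c=j$ has to be considered.

We apply Lemma~\ref{lem:avg} on $(t_{j-1},T_0)$ with
\[
\ell=\ell_j,\qquad H=nbM^p,\qquad\sigma=b(\eps_{j-1}M)^p .
\]
For $c<j$, the induction hypothesis gives $Y_c\le\sigma$, so \eqref{eq:hyp} holds with $\Lambda_c=\{0\}$. For $c\ge j$ it holds with $\Lambda_c=\Lambda_c(M)$, whose length is at most $\ell_j$. This follows from Lemma~\ref{lem:prop}(iii) for the convex entropy $s\mapsto\eta_c(s_+)$, whose flux is $q_c(s_+)$. Hence the mean of $Q(y)$ is at most $b(1+A)(\eps_{j-1}M)^p$ on every open interval $J'\subset(t_j-\bar\tau,T_0)$ with $|J'|\ge\ell_j$. By \eqref{eq:loc}, both $|y|^p$ and $|w|^p$ are at most $bQ(y)$. H\"older's inequality then gives, for these intervals,
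\begin{equation}\label{eq:means}
\frac1{|J'|}\int_{J'}\max(|y|,|w|)\,dt\le C_1\eps_{j-1}M .
\end{equation}

If $\ell_j=0$, \eqref{eq:means} and \eqref{eq:eps} give $|y|\le\eps_jM$ a.e.\ on $(t_j,T_0)$. If $\ell_j>0$, let $J\subset(t_j,T_0)$ be an open interval of length $\ell_j$. Then $J':=J-\Lambda_j(M)$ has length $2\ell_j$, and \eqref{eq:means}, \eqref{eq:eps} and \eqref{eq:kappa} yield
\[
\int_{J'}f_j(w_j)_+\,dt\le2\ell_j\bar\tau C_1\eps_{j-1}M<\kappa(\eps_j)M\ell_j\le D_j(\eps_jM).
\]
By Corollary~\ref{cor:peak}, $y_j\le\eps_jM$ a.e.\ on $J$. Such intervals cover $(t_j,T_0)$ because $\ell_j<\bar\tau$. The induction is complete.

For $j=2n$, \eqref{eq:ind} says that $|y|\le\eps M$, hence $|w|\le L\eps M$, on $(T_0-\bar\tau,T_0)$. We conclude by Lemma~\ref{lem:prop}(ii), applied to each channel with $\tau=\bar\tau$.
\end{proof}

\begin{proposition}\label{prop:local}
If $f$ is nondegenerate and \eqref{eq:loc} holds, there are $r_0\in(0,r]$ and $C,\gamma>0$ such that the solution is global and satisfies \eqref{eq:stab} whenever $\|u_0\|_\infty\le r_0$.
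\end{proposition}

\begin{proof}
Let $T_0$ correspond to $\eps=1/(2L^2)$ in Proposition~\ref{prop:contract}. Set $\tau=1/\bar\tau$, $C_0=L^{\lceil T_0/\tau\rceil}$ and $r_0=r/(LC_0)$. By \eqref{eq:step}, if $\|u(t)\|_\infty\le r/L$, the solution extends to $[t,t+\tau]$, where it is bounded by $L\|u(t)\|_\infty$. So, for $\|u_0\|_\infty\le r_0$, we have $|u|\le C_0\|u_0\|_\infty$ on $[0,T_0]$.

Suppose that this bound holds on $[0,t]$ for some $t\ge T_0$. Then $|u|\le LC_0\|u_0\|_\infty\le r$ on $[0,t+\tau]$. For $s\in[t,t+\tau]$, Proposition~\ref{prop:contract} on $[s-T_0,s]$ gives $\|u(s)\|_\infty\le C_0\|u_0\|_\infty/2$. The solution is therefore global and bounded by $C_0\|u_0\|_\infty$. Using Proposition~\ref{prop:contract} again, we get $\|u(t)\|_\infty\le2^{-j}C_0\|u_0\|_\infty$ for $t\ge jT_0$, by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since (a) implies \eqref{eq:loc}, Proposition~\ref{prop:local} gives (a)$\Rightarrow$(b).

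Assume (b). Let $v_0\in L^\infty(0,1)$ and let $u^\eps$ be the solution with initial value $\eps v_0$. For small $\eps>0$, the function $u^\eps/\eps$ and its two traces are bounded by $Ce^{-\gamma t}\|v_0\|_\infty$. They converge weakly-$*$ along a sequence $\eps\to0$. Moreover $f_i(\eps s)/\eps\to\lambda_is$ and $G(\eps z)/\eps\to G'(0)z$ locally uniformly. We can thus pass to the limit in \eqref{eq:fb} and in the weak formulation of \eqref{eq:sys}, initial and boundary terms included. The limit is the unique bounded weak solution of the linearized system with initial value $v_0$, and it obeys the same bound. This is (c).

Assume (c), with rate $\gamma$, and let $K=G'(0)$. Each complex root $\zeta$ of
\[
\det\bigl(I-\diag(e^{-\zeta/\lambda_i})K\bigr)=0
\]
gives a nonzero solution $e^{\zeta t}\phi(x)$ of the linearized system, so $\operatorname{Re}\zeta\le-\gamma$. For rationally independent $1/\lambda_i$, Silkowski's theorem states that the real parts of these roots have a negative supremum if and only if $\rho_0(K)<1$ (see \cite[Chapter 9, Theorems 3.5 and 6.1]{HVL} or \cite[Section 1]{CN15}). Finally, $\rho_0(K)=\rho_2(K)$ for every real matrix of size $n\le5$ by \cite{CBA08}, where our $\rho_2$ is denoted by $\rho_1$. This gives (a).
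\end{proof}

\section{Global exponential stability in the \texorpdfstring{$L^\infty$}{L-infinity}-norm}\label{sec:global}

This section contains the proof of Theorem~\ref{thm:global}. We keep the notation of Section~\ref{sec:local}, with $\theta=e^{-\mu}$, and we let $r_0$ and $\gamma$ be given by Proposition~\ref{prop:local}. Fix $\beta\in(0,r]$ such that
\begin{equation}\label{eq:beta}
3Ab\beta^p\le\min_cq_c(r_0).
\end{equation}
Let $\|u_0\|_\infty\le R$. The times introduced in Steps 1 to 3 depend on $u_0$ only through $R$. A channel is called linear if $f_c$ is linear on $[0,\infty)$.

\medskip
\noindent\textbf{Step 1: the nonlinear channels.}
Choose $T_1$ with $T_1f_c(\beta)>\beta+1$ for all $c$. Let $c$ be a nonlinear channel, so that $D_c(\beta)>0$ by Lemma~\ref{lem:nd}. By \eqref{eq:mass}, for all $t$ larger than some $t_R$, the mass $m$ of this channel on the time window $(t,t+T_1+1)$ satisfies $m<\min(1,D_c(\beta))$. Apply Lemma~\ref{lem:peak} on this window, $J$ being its last subinterval of length one. Case (A) would give $T_1f_c(\beta)-\beta\le m$, and case (B) would give $D_c(\beta)\le m$. Both are impossible. Hence $y_c\le\beta$ for a.e.\ $t>t_*:=t_R+T_1$.

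\medskip
\noindent\textbf{Step 2: the linear channels.}
For every $t^*>t_*$, \eqref{eq:hyp} now holds with $\Lambda_c=\{1/f_c'(0)\}$ and $\sigma=b\beta^p$. This follows from Step 1 for the nonlinear channels, and from Lemma~\ref{lem:prop}(iii) for the linear ones. By \eqref{eq:apriori}, $Q(y)$ is bounded on $(t_*,t_*+T_*)$ in terms of $R$. So \eqref{eq:avg0} provides a time $T_2$ such that $Q(w)\le Q(y)\le3Ab\beta^p$ for a.e.\ $t>T_2$. By \eqref{eq:beta}, $|w|\le r_0$ for these times.

\medskip
\noindent\textbf{Step 3: entering the local regime.}
By \eqref{eq:apriori} and the maximum principle, $|u|\le B:=B(R,T_2)+r_0$ for all times. Since $f_c$ is strictly increasing and $f_c'(r_0)>0$, there is $\tau$ such that $s-r_0\le\tau(f_c(s)-f_c(r_0))$ for all $s\in[r_0,B]$ and all $c$. Lemma~\ref{lem:prop}(ii) gives $\|u(T_2+\tau)\|_\infty\le r_0$. Applying Proposition~\ref{prop:local} from this time on, we get $\|u(t)\|_\infty\le C'(R)e^{-\gamma t}$ for all $t\ge0$. This implies \eqref{eq:global} if $\|u_0\|_\infty>r_0$. Smaller data are covered by Proposition~\ref{prop:local}.

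\medskip
\noindent\textbf{Step 4: uniform constants.}
It is enough to find $C_*\ge1$, $\gamma_*\in(0,\gamma]$ and $R_*>0$ such that every solution satisfies
\begin{equation}\label{eq:absorb}
\|u(t)\|_\infty\le C_*e^{-\gamma_*t}\|u_0\|_\infty+R_*,\qquad t\ge0 .
\end{equation}
Indeed, data with $\|u_0\|_\infty\le2R_*$ are covered by \eqref{eq:global}. For larger data, define $t_0$ by $C_*e^{-\gamma_*t_0}\|u_0\|_\infty=R_*$. For $t\le t_0$, \eqref{eq:absorb} gives $\|u(t)\|_\infty\le2C_*e^{-\gamma_*t}\|u_0\|_\infty$. For $t\ge t_0$, \eqref{eq:global} started at $t_0$ gives the same bound multiplied by $C(2R_*)$.

\smallskip
\emph{Case} (i). Let $f_c'=1/\tau_c$ on $[s_0,\infty)$ for all $c$, where $s_0>0$, and enlarge $\bar\tau$ so that $\tau_c\le\bar\tau$. The convex entropy $\eta_c(\max(s,s_0))-\eta_c(s_0)$ equals $\tau_c$ times its flux $q_c(\max(s,s_0))-q_c(s_0)$. This flux lies between $q_c(s_+)-q_c(s_0)$ and $q_c(s_+)$. By Lemma~\ref{lem:prop}(iii), \eqref{eq:hyp} holds with $t_*=0$, $\Lambda_c=\{\tau_c\}$ and $\sigma=\max_cq_c(s_0)$.

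Here $f$ is globally Lipschitz, so $q_i$ is comparable to $|s|^p$ on $\R$, and \eqref{eq:E3} gives $|G(z)|\le C|z|$ on $\R^n$. Iterating \eqref{eq:step}, we get $|u|\le C\|u_0\|_\infty$ on $[0,T_*]$. Then \eqref{eq:avg0} yields
\[
|w(t)|\le C\,2^{-t/(pT_*)}\|u_0\|_\infty+C\qquad\text{for a.e.\ }t>0,
\]
with $C$ independent of $u_0$. Lemma~\ref{lem:prop}(ii), with $\tau=\bar\tau$ and levels larger than $s_0$, turns this into \eqref{eq:absorb} for $t\ge\bar\tau$. The earlier times are covered since $\bar\tau\le T_*$.

\smallskip
\emph{Case} (ii). Let $\mathcal B_\varrho$ be the box $\{|\Delta z|\le\varrho\}$. Since $G$ is locally bounded, there is $\varrho_0$ such that $G(\mathcal B_\varrho)\subset\mathcal B_{\theta'\varrho}$ for all $\varrho\ge\varrho_0$. Suppose that $u(t)$ takes values in such a box $\mathcal B_\varrho$. The construction of \eqref{eq:step} and the maximum principle show that, at later times, $u$ stays in $\mathcal B_\varrho$ and $w$ stays in $\mathcal B_{\theta'\varrho}$. By \eqref{eq:pos} and Lemma~\ref{lem:prop}(ii), $u(t+1/a)$ takes values in $\mathcal B_{\theta'\varrho}$. Iterating gives \eqref{eq:absorb}. Theorem~\ref{thm:global} is proved.\qed

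\section{Counterexamples}\label{sec:counter}

We finally prove Theorem~\ref{thm:counter}. We construct a pulse whose top becomes ten times thinner at each round trip but keeps its height. Let
\[
K:=\begin{pmatrix}0&0&9/10&2/5\\0&0&9/10&2/5\\1/2&1/2&0&0\\-1/2&1/2&0&0\end{pmatrix},
\qquad P(z):=\tfrac12(z_1^2+z_2^2)+\vartheta(z_3^2+z_4^2),
\]
where $\vartheta:=\sqrt{0.97}<0.99$. The Cauchy--Schwarz inequality gives $P(Kz)\le\vartheta P(z)$, hence $\rho_2(K)<1$. We take
\[
f_1(s)=f_4(s)=s,\qquad f_2=f_3=g^{-1},
\]
where $g\in C^\infty(\R)$, $g(0)=0$ and $|g'-1|\le10^{-4}$. If the $\eta_i$ are the four terms of $P$, then $|Q-P|\le10^{-3}P$. The feedback $G(z)=Kz$ is therefore entropy dissipative.

\medskip
\noindent\textbf{Step 1: choice of $g$.}
Let $h:=10/11$. We arrange that, for some sequences $M_j>0$ and $\eps_j\in(0,10^{-4}]$ with $\eps_j\to0$,
\begin{equation}\label{eq:approx}
\delta_j:=\max_{0\le v\le M_j}\bigl|g(v)-v-\eps_j(v-hM_j)_+\bigr|=o(\eps_jM_j).
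\end{equation}
By mollifying a tent function, take $\psi_j\in C_c^\infty((1/2,2))$ with $|\psi_j'|\le1$ and $\psi_j(v)\to(v-h)_+$ uniformly on $[0,1]$. Set
\[
g(v):=v+\chi(v)+\sum_{j\ge1}\eps_jM_j\psi_j(v/M_j).
\]
For (i), let $\chi=0$ and $M_j=4^{-j}$. Let $\eps_j$ decrease so fast that $\eps_{j+1}/\eps_j\to0$ and that the $j$-th term has $C^j$ norm at most $2^{-j}$. For (ii), let $M_j=4^{j^2}$ and $\eps_j=10^{-4}/j$, and take $\chi\in C_c^\infty((-1,1))$ with $\chi(0)=0$, $\chi''(0)\ne0$ and $|\chi'|\le10^{-4}$. Then $f$ is nondegenerate.

In both cases the terms added to $v$ have disjoint supports, $g$ is smooth, and $|g'-1|\le10^{-4}$. On $[0,M_j]$, the added terms other than the $j$-th one are $O(\eps_{j+1}M_{j+1})$ in case (i) and $O(M_{j-1})$ in case (ii). This proves \eqref{eq:approx}. From now on we drop the index $j$.

\medskip
\noindent\textbf{Step 2: an exact solution for a piecewise linear flux.}
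We exchange the roles of $t$ and $x$. For $i=2,3$, the inequalities \eqref{eq:kru} say that $v=f_i(u_i)$ is an entropy solution of $v_x+g(v)_t=0$. Let $S$ be the map $v(\cdot,0)\mapsto v(\cdot,1)$ for the Cauchy problem for this equation on the line $t\in\R$. Let $\bar S$ be the same map for the flux $\bar g(v):=v+\eps(v-hM)_+$.

Let $I_k=(b_k,b_{k+1})$, where $b_0=0$ and $|I_k|=10^{-k-1}\eps$. Define $\zeta_0:=0$ and
\[
\zeta_{k+1}:=\tfrac9{10}\zeta_k+\tfrac45M\one_{I_k},\qquad
z_k:=\zeta_k+M\one_{I_k},\qquad
\hat z_k:=\zeta_k+hM\one_{I_k\cup I_{k+1}} .
\]
Then $0\le\zeta_k\le\frac45M<hM$ and $\zeta_k$ vanishes outside $[0,b_k]$. All these functions are supported in $[0,\eps/9]$. Since $\frac{11}{10}h=1$, we have
\begin{equation}\label{eq:cycle}
\tfrac9{10}\hat z_k+\tfrac25\cdot\tfrac12(\hat z_k-z_k)=\tfrac{11}{10}\hat z_k-\tfrac15z_k=z_{k+1}.
\end{equation}
For a sequence of pulses $(\phi_k)$, write $[\phi_k]_s(t):=\sum_{k\ge0}\phi_k(t-2k-s)$. Set
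\begin{align*}
\bar W&:=\bigl([z_k]_0,\ [z_k]_0,\ [\tfrac12(\hat z_k+z_k)]_1,\ [\tfrac12(\hat z_k-z_k)]_1\bigr)^\top,\\
\bar Y&:=\bigl([z_k]_1,\ [\hat z_k]_1,\ [\hat z_k]_2,\ [\tfrac12(\hat z_k-z_k)]_2\bigr)^\top .
\end{align*}
By \eqref{eq:cycle}, $\bar W=K\bar Y$ for $t>1/2$. Clearly $\bar Y_i=\bar W_i(\cdot-1)$ for $i=1,4$. The two other components are described by the following lemma, proved in Appendix~\ref{app:fronts}. Here and below, $C_k$ depends only on $k$.

\begin{lemma}\label{lem:fronts}
For $i=2,3$, one has $\bar S\bar W_i=\bar Y_i$ and $\|S\bar W_i-\bar Y_i\|_{L^1(-\infty,2k+1)}\le C_k\delta$.
\end{lemma}

\noindent\textbf{Step 3: comparison with the true solution.}
Let $u$ be the open-loop solution on $[0,1/2]$ with zero initial value and input $f^{-1}(\bar W)$. Then $\|u(1/2)\|_\infty\le2M$. Continue $u$ for $t\ge1/2$ as the closed-loop solution given by Theorem~\ref{thm:wp}. Set $W=f(w)$ and $Y=f(y)$, extended by $0$ for $t<0$. Then $Y_i=W_i(\cdot-1)$ for $i=1,4$ and $Y_i=SW_i$ for $i=2,3$. Moreover $W=\bar W$ for $t<1/2$ and $W=\Phi(Y)$ for $t>1/2$, where $\Phi:=f\circ K\circ f^{-1}$ is Lipschitz.

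The second and third components of $\bar Y$ and $\bar W$ lie in $[0,M]$, where $|g(v)-v|\le\eps M+\delta$. Hence, for $t>1/2$,
\[
|\Phi(\bar Y)-\bar W|\le2\,|Kf^{-1}(\bar Y)-f^{-1}(\bar W)|\le C(\eps M+\delta).
\]
In $(1/2,2k+1)$, the left-hand side vanishes outside a set of measure at most $C_k\eps$. Since $g'\ge1/2$, Kru\v zkov's local $L^1$ estimate \cite{Kru70} gives
\[
\|SW_i-S\bar W_i\|_{L^1(-\infty,t)}\le\|W_i-\bar W_i\|_{L^1(-\infty,t-1/2)} .
\]
Together with Lemma~\ref{lem:fronts}, this shows that $d(t):=\|W-\bar W\|_{L^1(-\infty,t)}$ satisfies
\[
d(t)\le C\,d(t-1/2)+C_k(\delta+\eps^2M),\qquad t\le2k+1 .
\]
As $d(1/2)=0$, it follows from \eqref{eq:approx} that $d(2k+1)=o(\eps M)$ when $j\to\infty$ with $k\ge1$ fixed.

Now $\bar W_1=M$ on the interval $2k+I_k$, whose length is $10^{-k-1}\eps$. So, for $j$ large, $w_1=W_1>M/2$ on a subset of $(2k,2k+1)$ of positive measure. If \eqref{eq:stab} held for the initial values $u(1/2)$ for all large $j$, the input would obey the same bound, and we would get
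\[
1/2\le2Ce^{-\gamma(2k-1/2)}\qquad\text{for every }k\ge1,
\]
which is false. In case (i), $M_j\to0$, so local exponential stability fails. In case (ii), global exponential stability fails. Theorem~\ref{thm:counter} is proved.\qed

\section{Conclusion}

For nondegenerate fluxes, the dissipation of one entropy at the boundary is enough to make all bounded entropy solutions of \eqref{eq:sys}--\eqref{eq:fb} decay exponentially in $L^\infty$. The sufficient condition at the linearized level is thus $\rho_2<1$, as in the $H^2$ theory, and it is optimal for $n\le5$. Several questions are left open. For $n\ge6$ one may have $\rho_0<1\le\rho_2$ \cite{CBA08}, and we do not know whether stability holds in this range. The decay rate produced by our proof is far from explicit, in contrast with the rate obtained in \cite{BCH} under an $\ell^\infty$ contraction. It would also be of interest to find the exact behavior of $f$ at infinity that makes $C(R)$ uniform. Finally, velocities that change sign or vanish at the equilibrium, and non-diagonal fluxes, are not covered.

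\appendix

\section{Proof of Lemma~\ref{lem:prop}}\label{app:prop}

Each statement follows from \eqref{eq:test} with a test function such that $\mathsf e\varphi_t+\mathsf q\varphi_x\le0$.

(i) Take the pair built on $u-\tilde u$, for which $\tau\mathsf q\le\mathsf e$, and $\varphi=(\tau x-t)_+$. Since $\mathsf e(0,\cdot)=0$ and $\varphi(\cdot,0)=0$, we get $\int_0^T\mathsf q(t,1)(\tau-t)_+\,dt\le0$. Then exchange $u$ and $\tilde u$.

(ii) Take the pair built on $u-\beta$ and $\varphi=(t-t_1-\tau x)_+$ on $[t_1,t_1+\tau]\times[0,1]$. Since $\mathsf q(\cdot,0)=0$ and $\varphi(t_1,\cdot)=0$, we get $\int_0^1(u(t_1+\tau,x)-\beta)_+(1-x)\,dx\le0$.

(iii) Let $\phi:\R\to[0,1]$ be Lipschitz with compact support in $E$, and set
\[
\varphi(t,x):=\max_{\tau\in\Lambda}\phi\bigl(t+(1-x)\tau\bigr).
\]
This function is Lipschitz. Since $\Lambda$ is convex, $\varphi(t+s\tau,x+s)\le\varphi(t,x)$ for $\tau\in\Lambda$ and $0\le s\le1-x$. So $\tau\varphi_t+\varphi_x\le0$ for all $\tau\in\Lambda$ wherever $\varphi$ is differentiable. At almost every point $\mathsf e=\tau\mathsf q$ for some $\tau\in\Lambda$, hence $\mathsf e\varphi_t+\mathsf q\varphi_x\le0$. Moreover $\varphi(0,\cdot)=0$, $\varphi(\cdot,1)=\phi$ and $\varphi(\cdot,0)\le\one_{E-\Lambda}$. Therefore $\int\mathsf q(t,1)\phi(t)\,dt\le\int_{E-\Lambda}\mathsf q(t,0)\,dt$, and we let $\phi$ increase to $\one_E$.\qed

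\section{Proof of Lemma~\ref{lem:peak}}\label{app:peak}

Replacing the data by their positive parts does not decrease $y$, and changes neither $m$ nor the statements (A) and (B). We thus assume that the data take values in some interval $[0,M]$; then $\beta<M$. We use the scheme \eqref{eq:upwind} with $\nu f'\le1$ on $[0,M]$. Then $U_j^{l+1}$ is a nondecreasing function of $U_{j-1}^l$ and $U_j^l$, and lies between them. Summing \eqref{eq:upwind} gives, uniformly for $l_1\nu h\le T$ as $h\to0$,
\begin{equation}\label{eq:cons}
h\sum_{j=1}^NU_j^{l_1}+\nu h\sum_{l<l_1}f(U_N^l)=h\sum_{j=1}^NU_j^0+\nu h\sum_{l<l_1}f(U_0^l)\le m+o(1).
\end{equation}

\emph{A discrete path above the level $\beta$.}
Since $y$ is a strong trace, $u>\beta$ on a subset of positive measure of $J\times(1-\eps,1)$, for every $\eps>0$. By Proposition~\ref{prop:open}(iii), along a sequence $h\to0$ there are indices $(l_1,j_1)$ such that
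\[
U_{j_1}^{l_1}>\beta,\qquad j_1h\to1,\qquad l_1\nu h\le T,\qquad l_1\nu h\to t_1\in\overline J .
\]
Set $j(l_1)=j_1$. Going backward in time, choose $j(l)\in\{j(l+1)-1,j(l+1)\}$ with $U_{j(l)}^l>\beta$. Stop at the first index $l_0$ such that $l_0=0$ or $j(l_0)=0$.

\emph{The flux through the path.}
Fix $\xi\in[0,\beta]$ and let $Z_j^l:=\min(U_j^l,\xi)$. The scheme is monotone and preserves constants, so
\begin{equation}\label{eq:super}
Z_j^{l+1}\ge Z_j^l-\nu\bigl(f(Z_j^l)-f(Z_{j-1}^l)\bigr).
\end{equation}
Define
\[
A^l:=h\sum_{1\le j\le j(l)}Z_j^l,\qquad B^l:=h\sum_{j(l)<j\le N}Z_j^l,\qquad
F^l:=\nu hf(\xi)-h\xi\bigl(j(l+1)-j(l)\bigr).
\]
Sum \eqref{eq:super} over $1\le j\le j(l)$, and then over $j(l)<j\le N$. Since $Z=\xi$ on the path and $Z\ge0$, we obtain, for $l_0\le l<l_1$,
\[
A^{l+1}-A^l\ge-F^l,\qquad B^{l+1}-B^l\ge F^l-\nu hf(U_N^l).
\]
Summing over $l$ gives
\[
-A^{l_1}\le(l_1-l_0)\nu h\,f(\xi)-\bigl(j_1-j(l_0)\bigr)h\,\xi\le B^{l_1}+\nu h\sum_{l<l_1}f(U_N^l).
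\]
By \eqref{eq:cons}, the middle term is at most $m+o(1)$ in absolute value.

\emph{Passage to the limit.}
The path does not depend on $\xi$. Along a subsequence, $l_0\nu h\to t_0$ and $j(l_0)h\to x_0$, which proves \eqref{eq:peak}. After a further extraction, either $j(l_0)\ge1$ for all $h$, or $j(l_0)=0$ for all $h$. In the first case $l_0=0$ and a mean value of $u_0$ exceeds $\beta$, which is (A). In the second case the mean of $w$ on $(l_0\nu h,(l_0+1)\nu h)$ exceeds $\beta$, which gives (B).\qed

\section{Proof of Lemma~\ref{lem:fronts}}\label{app:fronts}

We first solve $v_x+\bar g(v)_t=0$ for the datum
\[
\zeta_k+\bigl(1-\alpha(1-h)\bigr)M\one_{I_k}+\alpha hM\one_{I_{k+1}},\qquad\alpha\in\{0,1/2\},
\]
which is $z_k$ for $\alpha=0$ and $\frac12(\hat z_k+z_k)$ for $\alpha=1/2$. In the variable $t-x$ the flux becomes the convex function $\eps(v-hM)_+$, and jumps between values not exceeding $hM$ are stationary contact discontinuities. The upward jump at $b_k$ splits into a stationary jump up to $hM$ and a contact discontinuity of speed $\eps$. The downward jump at $b_{k+1}$ is an admissible shock of speed
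\[
\eps\,\frac{(1-\alpha)(1-h)M}{(1-\alpha)M}=\eps(1-h).
\]
The two moving fronts meet at $x=|I_k|/(\eps h)<1$, at the position $b_k+|I_k|/h=b_{k+2}$. The profile is then $\hat z_k$, which is stationary. Different pulses do not interact, so $\bar S\bar W_i=\bar Y_i$ for $i=2,3$.

For the estimate we may discard the pulses of $\bar W_i$ located in $t\ge2k+1$, since all speeds are positive. The solution $\bar v$ just described is then piecewise constant, with values in $[0,M]$, finitely many interactions, and a number of fronts bounded in terms of $k$. Let $(S_x)_{x\ge0}$ be the Kru\v zkov semigroup of $g$, so that $S=S_1$. As it is an $L^1$ contraction, the usual error formula \cite[Theorem 2.9]{Bressan} gives
\[
\|S_1\bar v(\cdot,0)-\bar v(\cdot,1)\|_{L^1}\le\int_0^1\liminf_{s\to0^+}\frac{\|S_s\bar v(\cdot,x)-\bar v(\cdot,x+s)\|_{L^1}}{s}\,dx .
\]
Away from the interactions, the integrand is a sum over the fronts. Consider a front of speed $\lambda$, and let $V$ be the interval between its two states. Let $\hat g$ be the convex envelope of $g$ on $V$ if the jump is upward, and the concave envelope otherwise. In the Riemann solution for $g$, the level $\xi\in V$ travels at speed $\hat g'(\xi)$. The contribution of the front is therefore $\int_V|\hat g'(\xi)-\lambda|\,d\xi$.

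Since the front is admissible for $\bar g$, the corresponding envelope of $\bar g$ is affine with slope $\lambda$. The difference of the two envelopes is thus convex or concave, and it is bounded by $\delta$ in absolute value. Its total variation, which is the above integral, is at most $4\delta$. Summing over the fronts proves the lemma.\qed

\end{document}
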